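\documentclass[12pt]{amsart}

\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Termination of greedy algorithms]{A Short Proof of Uniform Termination of Greedy Algorithms for Initial Segments of the Haar Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics Subject Classification}: Primary: 41A65. Secondary: 46B20}
\keywords{greedy algorithms; monotone bases; Haar basis.}

\begin{abstract}
Dilworth, Odell, Schlumprecht and Zs\'ak proved that, for a finite strictly monotone basis with Property P, a norm-reducing greedy algorithm stops within a number of steps that does not depend on the initial vector. We give a short proof, with a bound no larger than theirs, by showing that a weighted maximum norm takes at most $2^m$ values on the residuals, where $m$ is the dimension. For initial segments of the Haar basis of $L_p[0,1]$ ($1<p<\infty$) the same argument gives a polynomial bound.
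\end{abstract}
\maketitle

\section{Introduction}

The \textit{Pure Greedy Algorithm} converges in Hilbert space for every dictionary. Weak convergence is due to Huber \cite{H} and norm convergence to Jones \cite{J}. Its Banach space counterparts, the \textit{$X$-Greedy Algorithm} (XGA) and the \textit{Dual Greedy Algorithm} (DGA), are less well understood (see \cite{T}). Livshits \cite{L1} showed that the XGA may fail to converge in a smooth space. In $L_p[0,1]$ ($1<p<\infty$), Ganichev and Kalton \cite{GK} showed that the DGA always converges. For $1<p<2$, Livshits \cite{L2} estimated the rate of convergence of the XGA with respect to the Haar system.

This note concerns the following result of Dilworth, Odell, Schlumprecht and Zs\'ak \cite[Theorem 1.2]{DOSZ}.

\begin{theorem}\label{thm:intro}
Let $1<p<\infty$ and $m\ge0$, and take as dictionary the normalized Haar functions $h^{(p)}_0,\dots,h^{(p)}_m$ in $L_p[0,1]$. Started anywhere in the span of these functions, the XGA and the DGA terminate within $N(p,m)$ steps, where $N(p,m)$ depends only on $p$ and $m$.
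\end{theorem}

They deduce it from their main theorem, on strictly monotone bases with Property P (Theorem~\ref{thm:main} below). Their proof, the only earlier one known to us, attaches to each residual a recursively defined partition of the index set. It shows that the partition advances in a lexicographical order until the last basis vector is selected, and then uses induction on the dimension.

We replace this by one observation. Whatever the selection rule, a certain fixed norm takes at most $2^m$ values on the residuals in dimension $m$. If the residuals decay geometrically, no nonzero value can persist for long, so the algorithm stops. The passage to the Haar basis also becomes shorter: the Taylor expansion and case analysis of \cite[Lemma 3.9]{DOSZ} are replaced by checking the sign of a derivative.

Two ingredients come from \cite{DOSZ}: the use of geometric weights, and the comparison of geometric decay with a quantity that has not changed. Weighted maximum norms are also a classical tool for iterations that update coordinates in an arbitrary order; see Chazan and Miranker \cite{CM}. No result of either paper is assumed.

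Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:intro}. Section~\ref{sec:further}, which is not needed for those proofs, shows that for $m\ge1$ one may take $N(p,m)\le C_p\,m^{\max(3,\,4-2/p)}\ln(2m)$. The bound in \cite{DOSZ} is at least exponential in $m$.

\section{Definitions and Notation}\label{sec:def}

Throughout, $X$ is a finite-dimensional real normed space with unit sphere $S_X$, and the \textit{dictionary} $\mathcal D$ is a finite subset of $S_X$ which spans $X$. The space is \textit{smooth} if for each $y\ne0$ there is exactly one $F_y\in S_{X^*}$ with $F_y(y)=\|y\|$. In that case $F_y$ is the derivative of the norm at $y$ and depends continuously on $y$.

A basis $(e_i)_{i=1}^m$, with coefficient functionals $(e_i^*)_{i=1}^m$, is \textit{strictly monotone} if $\|\sum_{i<k}a_ie_i\|<\|\sum_{i\le k}a_ie_i\|$ whenever $a_k\ne0$. If it is also normalized, the triangle inequality gives
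\begin{equation}\label{eq:basis}
\frac12\max_i|a_i|\le\Bigl\|\sum_{i=1}^m a_ie_i\Bigr\|\le\sum_{i=1}^m|a_i|.
\end{equation}

The Haar function $h_0$ equals $1$ on $I_0=[0,1)$. For $i=2^r+j$ with $0\le j<2^r$, put $I_i=[j2^{-r},(j+1)2^{-r})$. Then $h_i$ equals $1$ on the left half of $I_i$, $-1$ on the right half, and $0$ off $I_i$. We write $h_i^{(p)}=h_i/\|h_i\|_p$.

A \textit{greedy algorithm} produces \textit{residuals} $x_0,x_1,\dots$ from an initial vector $x_0$. If $x_{n-1}\ne0$, then step $n$ selects some $\varphi_n\in\mathcal D$ and sets $x_n=x_{n-1}-\lambda_n\varphi_n$, with $\lambda_n\in\R$ chosen to minimize $\|x_n\|$. The algorithm \textit{terminates} when a residual is zero. It is \textit{norm-reducing with constant} $\gamma\in(0,1)$ if $\|x_n\|\le\gamma\|x_{n-1}\|$ at every step, for every initial vector.

Put $D(y,\varphi)=\min_\lambda\|y-\lambda\varphi\|$ and fix $0<\tau\le1$. Given the residual $y$, the \textit{weak XGA} may select any $\varphi\in\mathcal D$ with
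\[
\|y\|-D(y,\varphi)\ge\tau\max_{g\in\mathcal D}\bigl(\|y\|-D(y,g)\bigr).
\]
In a smooth space, the \textit{weak DGA} may select any $\varphi\in\mathcal D$ with
\[
|F_y(\varphi)|\ge\tau\max_{g\in\mathcal D}|F_y(g)|.
\]
Taking $\tau=1$ gives the XGA and the DGA.

\section{Main Results}\label{sec:main}

The first proposition (cf.\ \cite[Proposition 3.1]{DOSZ}) serves only to apply the main theorem to these two algorithms.

\begin{proposition}\label{prop:reducing}
If $X$ is smooth, then the weak XGA and the weak DGA are norm-reducing.
\end{proposition}

\begin{proof}
Let $y\in S_X$. If $F_y(g)\ne0$ then $D(y,g)<1$, and some $g\in\mathcal D$ has $F_y(g)\neq0$. So either rule allows only pairs $(y,\varphi)$ with $D(y,\varphi)<1$. The allowed pairs form a closed subset of the compact set $S_X\times\mathcal D$, so the maximum of $D$ over them is less than $1$. Homogeneity gives the result.
\end{proof}

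From now on the dictionary is a normalized strictly monotone basis $B=(e_i)_{i=1}^m$ of $X$.

\begin{definition}[{\cite[Definition 3.5]{DOSZ}}]
$B$ has \textit{Property P with constant} $\zeta>0$ if, for all scalars $(a_i)$ and all $1\le k<m$, a minimizer $t_0$ of $t\mapsto\|te_k+\sum_{i\ne k}a_ie_i\|$ must satisfy $|t_0|\le\zeta\sum_{i>k}|a_i|$.
\end{definition}

By strict monotonicity the same inequality holds for $k=m$, where it says that $t_0=0$.

The next statement is \cite[Theorem 3.6]{DOSZ} with an explicit bound. The proof in \cite{DOSZ} gives the same bound with an extra factor $m$ inside the logarithm in the numerator.

\begin{theorem}\label{thm:main}
Let $B$ be a normalized strictly monotone basis of an $m$-dimensional space, having Property P with constant $\zeta$. Any greedy algorithm for $B$ that is norm-reducing with constant $\gamma$ terminates, for every initial vector, within $(2^m-1)n_0$ steps, where
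\[
n_0=1+\Bigl\lfloor\frac{\ln(2(1+\zeta)^m/\zeta)}{\ln(1/\gamma)}\Bigr\rfloor.
\]
\end{theorem}

For $y\in X$ put
\[
M_k(y)=\max_{i>k}\,(1+\zeta)^i|e_i^*(y)|\quad(0\le k<m),\qquad M_m(y)=0.
\]
Since $\sum_{j\ge1}(1+\zeta)^{-j}=1/\zeta$, we have
\begin{equation}\label{eq:tail}
\zeta(1+\zeta)^k\sum_{i>k}|e_i^*(y)|\le M_k(y)\qquad(0\le k\le m).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $x_0,\dots,x_L$ be successive residuals and let $0\le k\le m$. Then $\{0,\dots,L\}$ can be cut into $2^{m-k}$ intervals, some possibly empty, so that $n\mapsto M_k(x_n)$ is constant on each interval and zero on the last.
\end{lemma}

\begin{proof}
This is trivial for $k=m$. To pass from $k$ to $k-1$, note that
\[
M_{k-1}(y)=\max\bigl\{(1+\zeta)^k|e_k^*(y)|,\ M_k(y)\bigr\}.
\]
Let $J$ be one of the intervals for $M_k$. Cut it into intervals $J'$ and $J''$, with $J''$ beginning at the first step in $J$ that selects $e_k$. If there is no such step, $J''$ is empty.

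On $J'$ the coefficient $e_k^*(x_n)$ is constant, and hence so is $M_{k-1}(x_n)$. For $n\in J''$, let $r\le n$ be the latest step that selects $e_k$. Then $r\in J$, and Property P and \eqref{eq:tail} give
\[
(1+\zeta)^k|e_k^*(x_n)|=(1+\zeta)^k|e_k^*(x_r)|\le M_k(x_r)=M_k(x_n).
\]
Thus $M_{k-1}(x_n)=M_k(x_n)$ on $J''$. This is constant, and it is zero if $J$ is the last interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $x_0,\dots,x_L$ are all nonzero. By \eqref{eq:basis} and \eqref{eq:tail},
\[
\zeta\|y\|\le M_0(y)\le2(1+\zeta)^m\|y\|\qquad(y\in X).
\]
Hence, whenever $n+n_0\le L$,
\[
M_0(x_{n+n_0})\le\frac{2(1+\zeta)^m}{\zeta}\,\gamma^{n_0}M_0(x_n)<M_0(x_n).
\]
So each of the $2^m$ intervals given by Lemma~\ref{lem:cut} for $k=0$ has at most $n_0$ elements, and the last is empty. Therefore $L<(2^m-1)n_0$.
\end{proof}

It remains to check the hypotheses for the Haar basis.

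\begin{lemma}\label{lem:haar}
Let $1<p<\infty$ and $k\ge0$, let $u\in\operatorname{span}(h_i)_{i<k}$, and let $v$ be a step function. If $t_0$ minimizes $t\mapsto\|u+th_k+v\|_p$, then $|t_0|\le\sup_{I_k}|v|$.
\end{lemma}

\begin{proof}
Let $c$ be the constant value of $u$ on $I_k$, and let $\psi(s)=|s|^{p-1}\operatorname{sgn}s$. We have $\int\psi(c)h_k=0$, because $c=0$ if $k=0$ and $\int h_k=0$ otherwise. So the vanishing of the derivative of $\|u+th_k+v\|_p^p$ at $t_0$ can be written as
\[
\int_{I_k}\bigl[\psi(c+t_0h_k+v)-\psi(c)\bigr]h_k=0.
\]
Now $\psi$ is strictly increasing. If $|t_0|>\sup_{I_k}|v|$, the integrand therefore has the sign of $t_0$ throughout $I_k$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:haar}
For $1<p<\infty$ and $m\ge1$, the basis $(h_i^{(p)})_{i=0}^m$ is strictly monotone and has Property P with constant $m^{1/p}$.
\end{proposition}

\begin{proof}
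For $v=0$, Lemma~\ref{lem:haar} says that $0$ is the only minimizer, which is strict monotonicity. If $t_0$ minimizes $\|th_k^{(p)}+\sum_{i\ne k}a_ih_i^{(p)}\|_p$, the lemma gives
\[
|t_0|\le\|t_0h_k^{(p)}\|_\infty\le\Bigl\|\sum_{i>k}a_ih_i^{(p)}\Bigr\|_\infty\le m^{1/p}\sum_{i>k}|a_i|,
\]
since $1\le\|h_i^{(p)}\|_\infty=|I_i|^{-1/p}\le m^{1/p}$ for $i\le m$.
\end{proof}

Theorem~\ref{thm:intro} is trivial for $m=0$. For $m\ge1$, since subspaces of $L_p[0,1]$ are smooth, it follows from Propositions~\ref{prop:reducing} and~\ref{prop:haar} and from Theorem~\ref{thm:main} in dimension $m+1$. The weak algorithms are covered as well, with a bound that also depends on $\tau$.

\section{Further Results}\label{sec:further}

Lemma~\ref{lem:haar} bounds a newly selected Haar coefficient using only the coefficients below it in the dyadic tree. Carrying out the cutting argument along this tree gives a polynomial bound. We first need an estimate for $\gamma$.

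Fix $1<p<\infty$ and $m\ge1$, and let $X$ be the span of the dictionary $(h_i^{(p)})_{i=0}^m$ in $L_p[0,1]$. Define the \textit{level} of an index by $\ell(0)=0$ and $\ell(i)=r$ for $2^{r-1}\le i<2^r$. Haar functions of the same level have disjoint supports. Put $d=\ell(m)$, so that $2^d\le2m$.

We use the standard estimate for the modulus of smoothness of $L_p$ \cite[p.~63]{LT}: with $s=\min(p,2)$, there is a constant $K=K(p)$ such that
\begin{equation}\label{eq:smooth}
\|y+z\|_p+\|y-z\|_p\le2+K\|z\|_p^s\qquad(y,z\in L_p[0,1],\ \|y\|_p=1).
\end{equation}
The next proof follows that of \cite[Proposition 4.1]{DOSZ}, except that the coefficients are estimated level by level.

\begin{proposition}\label{prop:gamma}
The XGA and the DGA are norm-reducing with constant $\gamma=1-c_p\,m^{-\max(1,\,2-2/p)}$, where $c_p\in(0,1)$ depends only on $p$.
\end{proposition}

\begin{proof}
Let $q=p/(p-1)$ and $y=\sum a_ih_i^{(p)}\in S_X$. By H\"older's inequality, $|a_i|=|\int yh_i^{(q)}|\le\|y\mathbf 1_{I_i}\|_p$. Hence $\sum_{\ell(i)=r}|a_i|^p\le1$ for each $r$, and so
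\[
\sum_{i=0}^m|a_i|\le\sum_{r=0}^d2^{r/q}\le Cm^{1/q},
\]
where $C$ depends only on $p$. Since $\sum a_iF_y(h_i^{(p)})=1$, the DGA selects a $\varphi$ with $\delta:=|F_y(\varphi)|\ge C^{-1}m^{-1/q}$.

Let $t=(\delta/(2K))^{1/(s-1)}$ and choose $z=\pm t\varphi$ with $F_y(z)=t\delta$. Then $\|y+z\|_p\ge1+t\delta$, so \eqref{eq:smooth} yields
\[
D(y,\varphi)\le\|y-z\|_p\le1-t\delta+Kt^s=1-\tfrac12(2K)^{-1/(s-1)}\delta^{s/(s-1)}.
\]
As $s/(q(s-1))=\max(1,2-2/p)$, this proves the claim for the DGA. A step of the XGA reduces the norm at least as much.
\end{proof}

\begin{theorem}
Any greedy algorithm for $(h_i^{(p)})_{i=0}^m$ that is norm-reducing with constant $\gamma$ terminates, for every initial vector in $X$, within
\[
4m^2\Bigl(1+\frac{\ln(4m^2)}{\ln(1/\gamma)}\Bigr)
\]
steps. In particular, the XGA and the DGA terminate within $C_p\,m^{\max(3,\,4-2/p)}\ln(2m)$ steps, where $C_p$ depends only on $p$.
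\end{theorem}

\begin{proof}
Call $j$ a \textit{descendant} of $i$ if $i<j\le m$ and $I_j\subseteq I_i$. In the resulting tree the only child of $0$ is $1$, and the children of $i\ge1$ are those of $2i$ and $2i+1$ that do not exceed $m$. For $y=\sum b_ih_i$ put
\[
W_i(y)=\max\bigl\{2^{\ell(i)}|b_i|,\ V_i(y)\bigr\},
\]
where $V_i(y)$ is the maximum of $2^{\ell(j)}|b_j|$ over the descendants $j$ of $i$, or $0$ if there are none. On $I_i$ we have
\[
\Bigl|\sum_{j>i}b_jh_j\Bigr|\le\sum_{r>\ell(i)}2^{-r}V_i(y)=2^{-\ell(i)}V_i(y).
\]
By Lemma~\ref{lem:haar}, therefore, $W_i(x_n)=V_i(x_n)$ whenever step $n$ selects $h_i^{(p)}$.

Let $x_0,\dots,x_L$ be nonzero residuals. As in Lemma~\ref{lem:cut}, cut an interval on which $V_i(x_n)$ is constant at the first step that selects $h_i^{(p)}$. Then $W_i(x_n)$ is constant before the cut and equals $V_i(x_n)$ from the cut onwards. So if $V_i(x_n)$ changes value $v$ times, then $W_i(x_n)$ changes value at most $2v+1$ times.

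Let $w_i$ be the number of changes of $W_i(x_n)$. Since $V_i$ is the maximum of the $W_j$ over the children $j$ of $i$,
\[
w_i\le1+2\sum_{j\text{ child of }i}w_j.
\]
Induction from the leaves gives $w_i+1\le2\cdot4^{d-\ell(i)}$ for $i\ge1$. Hence $w_0+1\le2(w_1+1)\le4^d\le4m^2$, and $\{0,\dots,L\}$ is a union of at most $4m^2$ intervals on which $W_0(x_n)$ is constant.

Finally, $\|y\|_p\le\|y\|_\infty\le2W_0(y)$, while $2^{\ell(i)}\le2m$ and $|b_i|\le\|y\|_1/|I_i|\le m\|y\|_p$. Thus
\[
\tfrac12\|y\|_p\le W_0(y)\le2m^2\|y\|_p.
\]
If $W_0(x_n)=W_0(x_{n+r})$, it follows that $4m^2\gamma^r\ge1$. So each interval has at most $1+\ln(4m^2)/\ln(1/\gamma)$ elements, which proves the first assertion. The second follows from Proposition~\ref{prop:gamma} and the inequality $\ln(1/\gamma)\ge1-\gamma$.
\end{proof}

\end{document}
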